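\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SMod}{SMod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Deck}{Deck}
\newcommand{\p}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\wt}{\widetilde}

\title{Intersections, Traces, and Irregular Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Winarski proved that a finite branched cover of surfaces $\wt X\to X$ with $\chi(\wt X)<0$ has the Birman--Hilden property if all preimages of branch points are ramified. We give a short, elementary proof. Such a cover multiplies geometric intersection numbers by its degree. This forces a mapping class with a trivial lift to preserve a filling graph, and the Hopf trace formula then shows that the class is trivial.
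\end{abstract}

\maketitle

\section{Introduction}

Lifting homeomorphisms through a branched cover is a basic way to relate the mapping class groups of two surfaces. The central question, first studied by Birman and Hilden, is whether a nontrivial mapping class can have a trivial lift. Winarski \cite{W} showed that it cannot for a large class of covers. The purpose of this paper is to give a simpler proof of her theorem.

Our surfaces are closed, connected, oriented $2$-manifolds with finitely many points (possibly none) removed. Let $p:\wt X\to X$ be a finite, possibly branched, cover of surfaces. The marked points of $X$ are the branch points, and $\wt X$ has no marked points. We write $\Mod$ for the group of isotopy classes of homeomorphisms, where homeomorphisms and isotopies preserve the set of marked points. Using diffeomorphisms gives the same group \cite[Section 1.4]{FM}.

The homeomorphisms of $X$ that lift to $\wt X$ define a subgroup $\LMod(X)$ of $\Mod(X)$, and their lifts define a subgroup $\SMod(\wt X)$ of $\Mod(\wt X)$. A lift is unique up to the deck group $\Deck(p)$, so lifting gives a surjection
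\[
\Phi:\LMod(X)\to\SMod(\wt X)/\Deck(p).
\]
The cover has the {\it Birman--Hilden property} when $\Phi$ is also injective. For $\chi(\wt X)<0$, this was established for regular covers by Birman--Hilden \cite{BH} and Maclachlan--Harvey \cite{MH}, and for unbranched covers by Aramayona--Leininger--Souto \cite{ALS}.

\p{Property NU} Following \cite{W}, a cover has {\it property NU}, or is {\it fully ramified}, if every preimage of every branch point is ramified. Regular covers and unbranched covers are examples.

\begin{theorem}[Winarski]\label{main}
A finite cover of surfaces $p:\wt X\to X$ with property NU and with $\chi(\wt X)<0$ has the Birman--Hilden property.
\end{theorem}

We know of two proofs in the literature. Both are surveyed by Margalit and Winarski \cite[Section 10]{MW}.
\begin{itemize}
\item {\it Teichm\"uller theory:} Teichm\"uller geodesics lift to Teichm\"uller geodesics, so the Teichm\"uller space of $X$ embeds in that of $\wt X$. This argument extends \cite{MH} and is sketched in \cite{W}. It rests on Teichm\"uller's existence and uniqueness theorems.
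\item {\it Projection of isotopies:} Winarski, generalizing \cite[Section 9.4]{FM}, shows that curves with isotopic preimages are isotopic. She first makes the curves disjoint by projecting bigons, and then analyzes the chains of annuli between their preimages. A theorem of Casson--Bleiler implies that $\ker\Phi$ is a torsion group. Torsion is excluded using the Fenchel--Nielsen realization theorem and the fact that a periodic map isotopic to the identity is the identity.
\end{itemize}
Colin, Hidalgo, Jim\'enez Rolland, Morales, and Quispe \cite{C+} recently extended the second proof to covers of infinite degree and to surfaces that are nonorientable or of infinite type. An analysis of annuli is a key step there too. We do not treat those extensions.

\p{Intersection lifting property} Our starting point is that isotopies need not be projected at all. It is enough to know that intersections survive in the cover. We say that $p$ has the {\it intersection lifting property} if, whenever two simple closed curves $\alpha$ and $\beta$ in $X$ have positive geometric intersection number, so do some component of $p^{-1}(\alpha)$ and some component of $p^{-1}(\beta)$ in $\wt X$.

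\begin{proposition}\label{reduction}
A finite cover of surfaces $p:\wt X\to X$ with the intersection lifting property and with $\chi(\wt X)<0$ has the Birman--Hilden property.
\end{proposition}

We prove Proposition \ref{reduction} in Section \ref{ILP}, and we deduce Theorem \ref{main} in Section \ref{NU}.

\p{Relation to earlier work} The proof is simpler in two ways. First, the intersection lifting property says nothing about disjoint curves, so the analysis of annuli \cite[Lemma 4.5]{W}, the longest step of the original proof, is not needed. Second, one trace computation (Lemma \ref{trace}) takes the place of the theory of finite order mapping classes. The only inputs are the Hopf trace formula and the textbook facts about curves listed in Section \ref{curves}, none of which concerns covers.

We keep one idea from Winarski's proof, namely that an innermost bigon projects injectively because its vertices have opposite signs \cite[Lemma 4.4]{W}. It is reproved within Lemma \ref{multiply}. For unbranched covers the formula in that lemma is folklore. The Alexander method is applied to the Birman--Hilden property in \cite{FM} and \cite{C+}. Lemma \ref{trace} is a cellular version of the classical Lefschetz number proof that periodic maps act nontrivially on homology; compare \cite[Theorem 6.8]{FM}.

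\section{Branched Covers and Curves}

In this section we fix notation and state the standard results that we use.

\subsection{Branched covers}
From now on $p:\wt X\to X$ is a cover of finite degree $n$ with $\chi(\wt X)<0$. Near each point of $\wt X$ the map $p$ has the form $z\mapsto z^m$, and the point is {\it ramified} if $m\geq2$. The {\it branch points} are the images of the ramified points. Let $X^\circ$ be the surface obtained from $X$ by turning the branch points into punctures. It has negative Euler characteristic, since
\[
n\,\chi(X^\circ)=\chi(p^{-1}(X^\circ))\leq\chi(\wt X).
\]

Curves, isotopies, and intersection numbers in $X$ are by definition those of $X^\circ$. These isotopies lift to $\wt X$. In contrast, an isotopy in $\wt X$ is free to cross the preimages of the branch points.

\subsection{Simple closed curves}\label{curves}
All curves are simple and closed. A curve is {\it essential} if it bounds neither a disk nor a once-punctured disk. We write $i(\cdot,\cdot)$ for the geometric intersection number. Two transverse curves are in {\it minimal position} if they realize it. A {\it bigon} is an embedded closed disk whose boundary consists of one arc of each curve. For curves $\alpha$ and $\beta$ in $X$ we put
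\[
\wt\alpha=p^{-1}(\alpha),\qquad \wt\beta=p^{-1}(\beta),\qquad i(\wt\alpha,\wt\beta)=\sum_{a,b}i(a,b),
\]
where $a$ and $b$ run over the components of $\wt\alpha$ and $\wt\beta$.

Let $S$ be a surface with $\chi(S)<0$. A {\it filling graph} in $S$ is a finite connected graph whose vertices have valence at least three and whose complementary regions are disks and once-punctured disks.

\begin{fact}[Bigon criterion {\cite[Proposition 1.7]{FM}}]\label{bigon}
Two transverse curves in $S$, essential or not, are in minimal position exactly when they form no bigon.
\end{fact}

\begin{fact}[{\cite[proof of Fact 3.6]{FM}}]\label{detect}
If $\alpha$ and $\alpha'$ are nonisotopic essential curves in $S$, then some curve $\gamma$ disjoint from $\alpha$ has $i(\alpha',\gamma)>0$.
\end{fact}

\begin{fact}[Alexander method]\label{alexander}
Let $f$ be an orientation-preserving homeomorphism of $S$.
\begin{enumerate}
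\item If $f$ fixes the isotopy class of every essential curve, then $f$ is isotopic to a homeomorphism that preserves a filling graph.
\item If $f$ preserves every oriented edge of a filling graph, then $f$ is isotopic to the identity.
\end{enumerate}
\end{fact}

We recall how this follows from the statements in \cite{FM}. Unless $S$ is a thrice-punctured sphere, it contains two essential curves in minimal position whose union is a filling graph (\cite[Proposition 3.5]{FM}; see \cite[Lemma 3.1]{AT} for explicit pairs). Then (1) is \cite[Proposition 2.8(1)]{FM} applied to these two curves. On the thrice-punctured sphere, $f$ is determined up to isotopy by its permutation of the punctures \cite[Proposition 2.3]{FM}, and all six permutations are induced by rotations preserving a theta graph. For (2), isotope $f$ to fix the graph pointwise, and apply the Alexander trick in each region.

\section{Proof of Theorem \ref{main}}

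We first prove Proposition \ref{reduction}, which does not require property NU. We then show that property NU implies the intersection lifting property.

\subsection{Intersection lifting property}\label{ILP}
We begin with homeomorphisms that preserve a graph.

\begin{lemma}\label{trace}
Let $f$ be a homeomorphism of $X$ with a lift $\wt f$ that is isotopic to the identity. If $f$ preserves a filling graph $\Gamma$ in $X^\circ$, then $f$ is isotopic to the identity.
\end{lemma}

\begin{proof}
Note that $\wt f$ preserves orientation, and so $f$ does too. Each component of $X\setminus\Gamma$ is a disk containing at most one puncture or branch point. Hence each component of $\wt X\setminus p^{-1}(\Gamma)$ is a disk or a once-punctured disk. Let $Y$ be the union of the graph $p^{-1}(\Gamma)$ and the unpunctured disks. Then $Y$ is a finite cell complex and a deformation retract of $\wt X$, and $\wt f$ permutes its cells.

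Let $t_k$ be the trace of $\wt f$ on the cellular $k$-chains of $Y$. The Hopf trace formula says that the alternating sum of the $t_k$ equals the alternating sum of the traces on rational homology \cite[proof of Theorem 2C.3]{H}. Since $\wt f$ acts trivially on homology, we get
\[
t_0-t_1+t_2=\chi(\wt X)<0.
\]
Here $t_0\geq0$ because it counts fixed vertices, and $t_2\geq0$ because $\wt f$ preserves orientation. Therefore $t_1>0$. So $\wt f$ preserves an oriented edge of $p^{-1}(\Gamma)$, and $f$ preserves the oriented edge of $\Gamma$ below it.

The map $f$ respects the cyclic order of edges around vertices. So if it preserves an oriented edge, it preserves all oriented edges that share a vertex with that edge. As $\Gamma$ is connected, $f$ preserves every oriented edge, and Fact \ref{alexander}(2) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
Let $f$ represent an element of $\ker\Phi$. After composing a lift of $f$ with a deck transformation, we have a lift $\wt f$ that is isotopic to the identity. In particular $f$ preserves orientation.

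Suppose that some essential curve $\alpha$ is not isotopic to $f(\alpha)$. By Fact \ref{detect} there is a curve $\gamma$ disjoint from $\alpha$ with $i(f(\alpha),\gamma)>0$. The preimage of $f(\alpha)$ is $\wt f(\wt\alpha)$, so the intersection lifting property gives
\[
0<i(\wt f(\wt\alpha),\wt\gamma)=i(\wt\alpha,\wt\gamma)=0,
\]
which is absurd. Thus $f$ fixes the isotopy class of every essential curve.

By Fact \ref{alexander}(1) we can isotope $f$ to preserve a filling graph in $X^\circ$. The isotopy lifts, so $f$ still has a lift that is isotopic to the identity. By Lemma \ref{trace}, the class of $f$ is trivial.
\end{proof}

\subsection{Property NU}\label{NU}
It remains to compute intersection numbers in the cover.

\begin{lemma}\label{multiply}
If $p$ has property NU, then $i(\wt\alpha,\wt\beta)=n\cdot i(\alpha,\beta)$ for all curves $\alpha$ and $\beta$ in $X$.
\end{lemma}

\begin{proof}
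Put $\alpha$ and $\beta$ in minimal position. We may assume that they meet, since otherwise both sides vanish. Then $\wt\alpha$ and $\wt\beta$ cross at $n\cdot i(\alpha,\beta)$ points, and each of their components contains a crossing. By Fact \ref{bigon}, it suffices to show that no component of $\wt\alpha$ forms a bigon with a component of $\wt\beta$.

Suppose there are such bigons. They are finite in number, so one of them, $D$, is minimal under inclusion. The interior of $D$ misses $\wt\alpha\cup\wt\beta$. Indeed, an arc of $\wt\alpha$ running across $D$ would have both ends on the $\wt\beta$-side, and would cut off a smaller bigon. A component of $\wt\alpha$ inside $D$ would bound a disk, from which an arc of $\wt\beta$ would cut off a smaller bigon. The same holds with $\wt\alpha$ and $\wt\beta$ exchanged.

It follows that the two sides of $D$ are edges of the graph $\wt\alpha\cup\wt\beta$, and that the interior of $D$ is a complementary region of this graph. So $p$ maps the two open sides homeomorphically to open edges of $\alpha\cup\beta$, one in $\alpha$ and one in $\beta$. It maps the interior of $D$ to a component $R$ of $X\setminus(\alpha\cup\beta)$ by a branched cover.

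Orient $\alpha$ and $\beta$, and lift the orientations. The two vertices of $D$ are crossings of opposite sign, so they have different images. Hence a vertex $v$ is the only point of the compact set $D$ lying over $p(v)$. Since $p$ is injective near $v$, the points of $R$ close to $p(v)$ have just one preimage in $D$. The branched cover of $R$ therefore has degree one. Thus $p$ embeds $D$, and $D$ contains no ramified point.

By property NU, $p(D)$ contains no branch point. So $p(D)$ is a bigon between $\alpha$ and $\beta$ in $X^\circ$, contradicting minimal position.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{multiply} shows that $p$ has the intersection lifting property. Now apply Proposition \ref{reduction}.
\end{proof}

\p{The converse of Proposition \ref{reduction}} Although we do not need it, the intersection lifting property is also necessary for the Birman--Hilden property. Suppose that $i(\alpha,\beta)>0$ and $i(\wt\alpha,\wt\beta)=0$. The powers of Dehn twists $T_\alpha^{n!}$ and $T_\beta^{n!}$ do not commute \cite[Section 3.3]{FM}. They lift to products of powers of twists about the components of $\wt\alpha$ and of $\wt\beta$, and these lifts commute in $\Mod(\wt X)$. So $[T_\alpha^{n!},T_\beta^{n!}]$ is a nontrivial element of $\ker\Phi$.

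\begin{thebibliography}{9}

\bibitem{AT}
T. Aougab and S. J. Taylor, \emph{Small intersection numbers in the curve graph}, Bull. Lond. Math. Soc. \textbf{46} (2014), 989--1002. Numbering follows arXiv:1310.4711.

\bibitem{ALS}
J. Aramayona, C. J. Leininger, and J. Souto, \emph{Injections of mapping class groups}, Geom. Topol. \textbf{13} (2009), 2523--2541.

\bibitem{BH}
J. S. Birman and H. M. Hilden, \emph{On isotopies of homeomorphisms of Riemann surfaces}, Ann. of Math. (2) \textbf{97} (1973), 424--439.

\bibitem{C+}
N. Colin, R. A. Hidalgo, R. Jim\'enez Rolland, I. Morales, and S. Quispe, \emph{Birman--Hilden theory for big mapping class groups}, arXiv:2601.09897 (2026).

\bibitem{FM}
B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem{H}
A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

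\bibitem{MH}
C. Maclachlan and W. J. Harvey, \emph{On mapping-class groups and Teichm\"uller spaces}, Proc. London Math. Soc. (3) \textbf{30} (1975), 496--512.

\bibitem{MW}
D. Margalit and R. R. Winarski, \emph{Braid groups and mapping class groups: the Birman--Hilden theory}, Bull. Lond. Math. Soc. \textbf{53} (2021), 643--659. Numbering follows arXiv:1703.03448.

\bibitem{W}
R. R. Winarski, \emph{Symmetry, isotopy, and irregular covers}, Geom. Dedicata \textbf{177} (2015), 213--227. Numbering follows arXiv:1309.3650.

\end{thebibliography}

\end{document}
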